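\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{The range of Friedlander's inequality on minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine for which indices Friedlander's inequality $\mu_{k+1}\le\lambda_k$ between Neumann and Dirichlet eigenvalues holds on all compact immersed minimal surfaces with boundary in $\R^3$. The answer is $k=1$ and no other index. First we prove P\'olya's inequality $\mu_2<\lambda_1$ on every compact minimal submanifold of a Cartan--Hadamard manifold, in every dimension at least two and for any codimension and topology. This includes all smooth bounded domains of such manifolds. Neither the constant nor the index can be improved on minimal surfaces. Then, for each $k\ge2$, we construct a minimal surface with $\mu_{k+1}>\lambda_k$. The failure comes from a Pompeiu property of the unit circles of $\R^3$, which we turn into a spectral statement by gluing many sheets over a fixed minimal surface.
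\end{abstract}

\section{Introduction}

On a compact manifold with boundary, the Neumann eigenvalues $0=\mu_1<\mu_2\le\dots$ and the Dirichlet eigenvalues $\lambda_1<\lambda_2\le\dots$ of the Laplacian satisfy $\mu_k\le\lambda_k$, by the min-max principle. Euclidean domains do better. P\'olya proved $\mu_2<\lambda_1$ in 1952 \cite{Polya52}. Friedlander proved
\begin{equation}\label{eq:F}
\mu_{k+1}\le\lambda_k
\end{equation}
for all $k$ and in all dimensions \cite{Friedlander91}, and Filonov gave a short proof of the strict inequality \cite{Filonov05}. Larger shifts of the index are known for convex domains \cite{Payne55,LevineWeinberger86}, for simply connected planar domains \cite{Rohleder23}, and for arbitrary domains when $k=1$ \cite{TangZhang26,Filonov26}.

The proofs of \eqref{eq:F} rely on plane waves, and the problem of finding the curved geometries in which it survives goes back to Mazzeo \cite{Mazzeo91}. It holds in hyperbolic space and fails for spherical caps larger than a hemisphere, see also \cite{AshbaughLevine97,HsuWang01}. Two natural classes to consider next are Cartan--Hadamard manifolds and minimal submanifolds, which share many geometric inequalities with Euclidean space. The results we know of there, away from highly symmetric spaces, concern $k=1$ on surfaces of simple topology. Hua, M\"unch and Zhang proved $\mu_{3-\beta_1}\le\lambda_1$, with $\beta_1$ the first Betti number, under a curvature condition which holds on parts of the catenoid and of the helicoid \cite{HuaMunchZhang24}. This carries no information when $\beta_1\ge2$. The inequality $\mu_2<\lambda_1$ is also known on simply connected surfaces of nonpositive curvature, see \cite[Lemma~2.5]{HotSpots26}.

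In this paper we settle the problem, index by index, for compact immersed minimal surfaces in $\R^3$. Our first result is that $\mu_2<\lambda_1$ always holds, and that it holds in the much larger class of minimal submanifolds of Cartan--Hadamard manifolds. Our main result is that nothing more is true: \eqref{eq:F} fails on some minimal surface for every $k\ge2$, and the inequality for $k=1$ is optimal.

P\'olya's argument compares both eigenvalues with those of a ball of the same volume. Ours makes no use of the volume. We map the submanifold to a round sphere and balance the map in the manner of Weinberger and Hersch \cite{Weinberger56,Hersch70}, but with respect to the boundary flux of the Dirichlet ground state. The positivity of this flux is essential. For $k\ge2$ differences of fluxes become available, and on a suitable minimal surface such a difference is close to a Dirac mass. To produce it we combine a uniqueness theorem for circular means, in the spirit of \cite{John55,Zalcman80}, with the approximation theorem for minimal surfaces of Alarc\'on, Forstneri\v c and L\'opez \cite{AlarconLopez12,AFL16}.

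The counterexamples are immersed in $\R^3$ and their topology is not controlled. We do not decide \eqref{eq:F} for $k\ge2$ on minimal discs, on minimal surfaces embedded in $\R^3$, or on domains of a general Cartan--Hadamard manifold.

Section~\ref{sec:main} fixes the setting and states the results, Theorems~\ref{thm:first}, \ref{thm:sharp} and \ref{thm:higher}, together with a criterion for the failure of \eqref{eq:F}. Section~\ref{sec:first} proves the inequality for $k=1$. Sections~\ref{sec:weights} and \ref{sec:sheets} develop the two tools behind the criterion, and Section~\ref{sec:counter} constructs the counterexamples.

\section{Setting and main results\label{sec:main}}

\subsection{Minimal submanifolds and their eigenvalues}

A Cartan--Hadamard manifold is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. By a \emph{compact minimal submanifold} of it we mean a compact connected Riemannian manifold $\Sigma$ of dimension $n\ge2$, with smooth nonempty boundary, together with an isometric immersion of zero mean curvature. Codimension zero is allowed, so that smooth bounded domains are included. For $n=2$ we speak of a compact minimal surface.

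All functions are real-valued unless stated otherwise. The eigenvalues $\mu_k(\Sigma)$ and $\lambda_k(\Sigma)$, $k\ge1$, are the min-max values of $\int|\nabla w|^2/\int w^2$ on $H^1(\Sigma)$ and on $H^1_0(\Sigma)$, respectively. A \emph{ground state} is a positive first Dirichlet eigenfunction, with any normalization.

\subsection{The first Dirichlet eigenvalue}

\begin{thm}\label{thm:first}
Every compact minimal submanifold $\Sigma$ of a Cartan--Hadamard manifold satisfies $\mu_2(\Sigma)<\lambda_1(\Sigma)$.
\end{thm}

The proof is given in Section~\ref{sec:first}. For planar domains the ratio $\mu_2/\lambda_1$ is largest for the disc, where it is about $0.59$, and moreover $\mu_3<\lambda_1$ \cite{TangZhang26}. Neither improvement extends to minimal surfaces, not even to flat ones. Let $\mathbb D$ denote the unit disc.

\begin{thm}\label{thm:sharp}
For every $m\ge1$ and $\varepsilon>0$ there is a compact connected surface $\Sigma$ with smooth boundary, isometrically immersed in the plane, such that
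\[
\lambda_l(\Sigma)\le\lambda_l(\mathbb D),\qquad \mu_{l+1}(\Sigma)>\lambda_l(\mathbb D)-\varepsilon,\qquad l=1,\dots,m.
\]
In particular, among compact minimal surfaces in $\R^3$ the supremum of $\mu_2/\lambda_1$ is $1$, and the inequality $\mu_3\le\lambda_1$ fails.
\end{thm}

\subsection{Higher eigenvalues}

The following theorem is the main result of the paper.

\begin{thm}\label{thm:higher}
For every $k\ge2$ there is a compact orientable minimal surface $\Sigma$ in $\R^3$ such that $\mu_{k+1}(\Sigma)>\lambda_k(\Sigma)$.
\end{thm}

\begin{rem}\label{rem:main}
We record three consequences.
\begin{itemize}
\item The largest $s$ such that $\mu_{k+s}\le\lambda_k$ holds on all compact minimal surfaces in $\R^3$ is $s=1$ for $k=1$, and $s=0$ for every $k\ge2$. Beyond the first index, only the trivial inequality remains.
\item The same values are optimal in the class of all compact minimal submanifolds of Cartan--Hadamard manifolds.
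\item The examples can be made embedded in $\R^5$. Indeed they extend slightly across their boundary, conformal minimal immersions into $\R^5$ can be approximated on compact sets by conformal minimal embeddings \cite{AFL16}, and a strict inequality between eigenvalues is stable under small changes of the metric.
\end{itemize}
\end{rem}

\subsection{Detecting violations: controlling functionals}

The surfaces of Theorems~\ref{thm:sharp} and \ref{thm:higher} are spread over a \emph{base} $S$, that is, a compact connected oriented Riemannian surface with smooth nonempty boundary. A \emph{surface over $S$} is a compact connected surface with smooth boundary which is isometrically immersed in $S$. It is orientable, and it is a minimal surface in $\R^3$ whenever $S$ is.

A \emph{weight} is a function $\rho\in L^\infty(S)$ with positive essential infimum. Given $\lambda>0$ we set
\[
Q_\rho(v,w)=\int_S\rho\,(\nabla v\cdot\nabla w-\lambda vw),\qquad Q_\rho(w)=Q_\rho(w,w),\qquad Q=Q_1 .
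\]

\begin{defn}
A bounded linear functional $\ell$ on $H^1(S)$ is \emph{$\lambda$-controlling} if there are a weight $\rho$ and a constant $c>0$ such that
\begin{equation}\label{eq:control}
Q_\rho(w)+\ell(w)^2\ge c\,\norm{w}_{H^1}^2\qquad\text{for all }w\in H^1(S).
\end{equation}
\end{defn}

This is an open condition on $\ell$ in the dual norm. We apply it to the following functionals. A \emph{cavity} is a connected open set $D$ with Lipschitz boundary whose closure lies in the interior of $S$. Functions in $H^1_0(D)$ are extended by zero. If $\lambda_1(D)=\lambda$ and $u$ is a ground state of $D$, its \emph{flux} is
\[
\sigma_u(w)=-Q(u,w),\qquad w\in H^1(S).
\]
When $\partial D$ is smooth, $\sigma_u$ is the positive measure $-\partial_\nu u\,\dd s$ on $\partial D$.

\begin{prop}\label{prop:criterion}
Let $D_\pm$ be two cavities of a base $S$, possibly overlapping, with $\lambda_1(D_\pm)=\lambda$ and ground states $u_\pm$. Assume that $\sigma_{u_+}-\sigma_{u_-}$ is $\lambda$-controlling. Then for every $k\ge2$ there is a surface $\Sigma$ over $S$ with $\lambda_k(\Sigma)\le\lambda<\mu_{k+1}(\Sigma)$.
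\end{prop}

\begin{exmp}
The assumption is never met on a planar base. There, all fluxes vanish on the two functions $w_1=\cos(\sqrt\lambda\,x_1)$ and $w_2=\sin(\sqrt\lambda\,x_1)$, while $Q_\rho(w_1)+Q_\rho(w_2)=0$ for every weight. This is the mechanism of \cite{Friedlander91,Filonov05}. It suggests using a base which contains almost flat discs of many different orientations, since no plane wave of $\R^3$ has the same nonzero wave number on all planes.
\end{exmp}

\section{P\'olya's inequality\label{sec:first}}

In this section we prove Theorem~\ref{thm:first}. Here and in Section~\ref{sec:merge} we use Brouwer's theorem in the following form. If $F$ is a continuous vector field on a compact convex set $K\subset\R^d$, there is $t\in K$ such that
\begin{equation}\label{eq:brouwer}
F(t)\cdot(s-t)\le0\qquad\text{for all }s\in K .
\end{equation}
Any fixed point of the map sending $t$ to the nearest point of $K$ to $t+F(t)$ will do. If $F$ lies everywhere in the tangent cone of $K$, then $F(t)=0$.

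Let $\Sigma^n$ be a compact minimal submanifold of a Cartan--Hadamard manifold $(\mathcal M^N,g)$. Let $\lambda=\lambda_1(\Sigma)$, let $u$ be a ground state, and let $\sigma$ be the positive measure on $\partial\Sigma$ with density $-\partial_\nu u$. Its total mass is $|\sigma|=\lambda\int u>0$. With $Q(v,w)=\int_\Sigma(\nabla v\cdot\nabla w-\lambda vw)$, Green's formula reads
\begin{equation}\label{eq:green}
\int w\,\dd\sigma=-Q(u,w)=\int_\Sigma u\,(\Delta w+\lambda w),
\end{equation}
where the first equality holds for $w\in H^1(\Sigma)$ and the second for $w\in H^2(\Sigma)$.

\subsection{Maps to the sphere}

Define a $1$-Lipschitz map $E$ from $\R^N$ to the unit sphere of $\R\times\R^N$ by
\[
E(v)=\Big(\cos|v|,\ \frac{\sin|v|}{|v|}\,v\Big)\quad\text{if }|v|\le\pi,\qquad E(v)=(-1,0)\quad\text{if }|v|\ge\pi .
\]
We identify the tangent spaces of $\mathcal M$ with $\R^N$ by a global orthonormal frame. Put $a_*=\sqrt{\lambda/n}$. For $y\in\mathcal M$ and $0\le a\le a_*$ consider on $\Sigma$ the map
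\[
\Psi^{y,a}=(\Psi^{y,a}_0,\dots,\Psi^{y,a}_N)=E\big(a\exp_y^{-1}(\cdot)\big).
\]

\begin{lem}\label{lem:sphere}
One has $|\nabla\Psi^{y,a}|^2<\lambda$ almost everywhere on $\Sigma$, and $\int\Psi_0^{y,a_*}\,\dd\sigma\le0$.
\end{lem}

\begin{proof}
We may assume $a>0$. Let $r=\dist_{\mathcal M}(y,\cdot)$. The set $\{r=0\}$ is finite in $\Sigma$, and $\nabla\Psi^{y,a}=0$ almost everywhere on $\{ar\ge\pi\}$. Consider a point with $0<ar<\pi$. Since the curvature is nonpositive, $\exp_y^{-1}$ is $1$-Lipschitz, so the derivative of $\Psi^{y,a}$ along any unit vector has norm at most $a$. Since $n\ge2$, some unit tangent vector of $\Sigma$ is annihilated by $\dd r$. Along it the bound improves to $\sin(ar)/r<a$. Hence $|\nabla\Psi^{y,a}|^2<na^2\le\lambda$.

The second claim is a comparison argument of the kind used in \cite{ChengLiYau84}. The function $w=\cos(\min(ar,\pi))$ is of class $C^{1,1}$ on $\mathcal M$. Where $0<ar<\pi$, the Hessian comparison $\Hess r\ge(g-\dd r^2)/r$ and the inequality $\sin t\ge t\cos t$ on $[0,\pi]$ give
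\[
\Hess w\le-a^2\cos(ar)\,\dd r^2-\frac{a\sin(ar)}{r}\,(g-\dd r^2)\le-a^2w\,g .
\]
By minimality $\Delta_\Sigma w$ is the trace of $\Hess w$ on $T\Sigma$, so that $\Delta_\Sigma w+na^2w\le0$. This also holds almost everywhere on $\{ar\ge\pi\}$, where $w=-1$. We take $a=a_*$ and apply \eqref{eq:green}.
\end{proof}

\subsection{Balancing against the flux}

\begin{lem}\label{lem:balance}
There are $y\in\mathcal M$ and $a\in[0,a_*]$ such that $\int\Psi^{y,a}\,\dd\sigma=0$.
\end{lem}

\begin{proof}
Write $\int\Psi^{y,a}\,\dd\sigma=(f(y,a),Z(y,a))\in\R\times T_y\mathcal M$. Let $B$ be a closed geodesic ball containing the image of $\Sigma$. The vector $Z(y,a)$ is an integral of nonnegative multiples of vectors $\exp_y^{-1}x$ with $x\in B$. As $B$ is convex, $Z$ has nonpositive outward component when $y\in\partial B$. Moreover $f(y,0)=|\sigma|>0$, and $f(y,a_*)\le0$ by Lemma~\ref{lem:sphere}. In normal coordinates $B\times[0,a_*]$ is a compact convex set, and the continuous field $(Z,f)$ lies everywhere in its tangent cone. It has a zero by \eqref{eq:brouwer}.
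\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $\Psi$ be the map of Lemma~\ref{lem:balance}. Since $|\Psi|=1$, Lemma~\ref{lem:sphere} gives $\sum_jQ(\Psi_j,\Psi_j)<0$. Thus some component $\psi$ has $Q(\psi,\psi)<0$. By \eqref{eq:green} we have $Q(u,\psi)=Q(u,u)=0$ and $Q(u,1)=-|\sigma|$. The matrix of $Q$ on the pair of functions $u+t$ and $\psi$ is therefore
\[
\begin{pmatrix}
-2t|\sigma|-\lambda t^2|\Sigma| & -\lambda t\int\psi\\[2pt]
-\lambda t\int\psi & Q(\psi,\psi)
\end{pmatrix}.
\]
It is negative definite for small $t>0$, and the min-max principle yields $\mu_2<\lambda$.
\end{proof}

\section{Construction of weights\label{sec:weights}}

We now show that a functional close to a Dirac mass is controlling. Distances on a base $S$ are intrinsic, and we write $\norm{w}_{\Lip}=\sup|w|+\Lip(w)$. The proof uses a duality between weights and maps into Euclidean spaces which is familiar from eigenvalue optimization on graphs \cite{SBXD06,GHW08}.

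\begin{prop}\label{prop:weight}
Let $S$ be a base of diameter at most $L$, let $o$ be an interior point, and let $\lambda=\kappa^2$ with $\kappa>0$. Let $\ell$ be a bounded functional on $H^1(S)$ such that
\[
|\ell(w)-w(o)|\le\varepsilon\norm{w}_{\Lip}\quad\text{for all Lipschitz }w,\qquad\text{where }\ \varepsilon(1+\kappa)\ee^{\kappa L}<1 .
\]
Then $\ell$ is $\lambda$-controlling.
\end{prop}

\begin{proof}
Consider the subset of $L^1(S)$ given by
\[
\mathcal C=\big\{|\nabla\Psi|^2-\lambda|\Psi|^2\ :\ \Psi\in(\ker\ell)^d,\ d\ge1,\ \norm{\Psi}_{H^1}=1\big\}.
\]
It is convex, as one sees by forming $(\sqrt t\,\Psi,\sqrt{1-t}\,\Psi')$. We claim that $\gamma=\inf_{q\in\mathcal C}\int q_+$ is positive.

Otherwise there are maps $\Psi_j$ as above and functions $e_j\to0$ in $L^2$ such that $|\nabla\Psi_j|\le\kappa|\Psi_j|+e_j$. Along a subsequence, $|\Psi_j|$ converges weakly in $H^1$ and strongly in $L^2$ to a function $F\ge0$ with $|\nabla F|\le\kappa F$. The normalization of $\Psi_j$ forces $F\ne0$. For every $\eta>0$ the function $\log(F+\eta)$ is $\kappa$-Lipschitz. Hence $F$ is continuous and
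\begin{equation}\label{eq:harnack}
0<\sup F\le\ee^{\kappa L}F(o).
\end{equation}
Denote by $\langle\cdot\rangle_\delta$ the average over the disc of small radius $\delta$ about $o$. The Poincar\'e inequality, summed over the components of $\Psi_j$, gives
\[
\liminf_j|\langle\Psi_j\rangle_\delta|\ge\langle F\rangle_\delta-C\delta\kappa\sup F,
\]
with $C$ independent of $\delta$. Choose unit vectors $z_j$ with $z_j\cdot\langle\Psi_j\rangle_\delta=|\langle\Psi_j\rangle_\delta|$. A subsequence of the scalar functions $z_j\cdot\Psi_j$ converges weakly in $H^1$ to some $w\in\ker\ell$ with $|w|\le F$ and $|\nabla w|\le\kappa F$. By assumption $|w(o)|\le\varepsilon(1+\kappa)\sup F$, so that
\[
\langle F\rangle_\delta-C\delta\kappa\sup F\le\langle w\rangle_\delta\le\big(\varepsilon(1+\kappa)+\delta\kappa\big)\sup F .
\]
As $\delta\to0$ we obtain $F(o)\le\varepsilon(1+\kappa)\sup F$, which contradicts \eqref{eq:harnack}. This proves the claim.

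The convex set $\mathcal C+\{p\in L^1:p\ge0\}$ is thus at distance at least $\gamma$ from the origin of $L^1$. By the Hahn--Banach theorem there is $\rho_0\in L^\infty$ with $\int\rho_0(q+p)\ge\gamma$ for all $q\in\mathcal C$ and $p\ge0$. Then $\rho_0\ge0$, and $Q_{\rho_0}(w)\ge\gamma\norm{w}_{H^1}^2$ on $\ker\ell$. The function $\rho_1=\rho_0+\gamma/(2\lambda)$ is a weight, and $Q_{\rho_1}$ is still coercive on $\ker\ell$. Since $\ker\ell$ has codimension one, $Q_{\rho_1}+K\ell^2$ is coercive on $H^1(S)$ for large $K$. We take $\rho=\rho_1/K$.
\end{proof}

Weights will be realized as numbers of sheets. We call \emph{multiplicity function} a function $R=n_0+\sum_j\mathbf 1_{B_j}$, where $n_0\ge1$ is an integer and the $B_j$ are finitely many smooth discs, possibly repeated, whose closures lie in the interior of $S$.

\begin{lem}\label{lem:step}
If $\ell$ is $\lambda$-controlling, then \eqref{eq:control} holds with a weight $\rho$ such that $M\rho$ is a multiplicity function for arbitrarily large integers $M$.
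\end{lem}

\begin{proof}
Let \eqref{eq:control} hold with $0<\alpha\le\rho\le\beta$. For $j\ge2/\alpha$ set $\rho_j=j^{-1}\sum_{1\le l\le j\beta}\mathbf 1_{A_l}$. Here $A_l=S$ if $l\le j\alpha$. Otherwise $A_l$ is a finite disjoint union of discs which differs from $\{\rho\ge l/j\}$ by a set of area at most $1/j$. Then $j\rho_j$ and its integer multiples are multiplicity functions, $\alpha/2\le\rho_j\le\beta$, and $\rho_j\to\rho$ in $L^1$.

Suppose that for every $j$ there is $w_j$ with $\norm{w_j}_{L^2}=1$ and $Q_{\rho_j}(w_j)+\ell(w_j)^2\le0$. The sequence is bounded in $H^1$. Along a subsequence $w_j\rightharpoonup w\neq0$ in $H^1$ and $\sqrt{\rho_j}\,\nabla w_j\rightharpoonup\sqrt\rho\,\nabla w$ in $L^2$. Hence $Q_\rho(w)+\ell(w)^2\le0$, a contradiction. So $Q_{\rho_j}+\ell^2$ is positive definite for some $j$. Being a compact perturbation of a coercive form, it is coercive.
\end{proof}

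\section{Surfaces with many sheets\label{sec:sheets}}

\subsection{The limit problem}

Let $R$ be a multiplicity function and let $D_1,\dots,D_k$ be cavities, not necessarily distinct. For $(w,v_1,\dots,v_k)$ in $\mathcal H=H^1(S)\oplus\bigoplus_iH^1_0(D_i)$ we define
\[
\mathcal E=\int_SR\,|\nabla w|^2+\sum_{i=1}^k\int_S|\nabla(w+v_i)|^2,\qquad
\mathcal N=\int_SR\,w^2+\sum_{i=1}^k\int_S(w+v_i)^2 .
\]
Let $\nu_1\le\nu_2\le\dots$ be the min-max values of $\mathcal E/\mathcal N$. By Rellich's theorem this quotient attains its infimum on every nonzero closed subspace. Consequently,
\begin{equation}\label{eq:maxmin}
\nu_{l+1}>\lambda\quad\text{if $\mathcal E-\lambda\mathcal N$ is positive definite on a closed subspace of codimension at most $l$.}
\end{equation}

\begin{prop}\label{prop:sheets}
There are surfaces $\Sigma_h$ over $S$, defined for small $h>0$, which contain pairwise disjoint isometric copies of $D_1,\dots,D_k$ and satisfy
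\[
\liminf_{h\to0}\mu_l(\Sigma_h)\ge\nu_l\qquad\text{for every }l\ge1 .
\]
\end{prop}

The sheets of $\Sigma_h$ are tied together by many tiny handles. Their total area tends to zero while their total capacity tends to infinity, as for the holes in the crushed ice problem \cite{RauchTaylor75}.

\begin{proof}
\emph{Sheets.} Write $R=n_0+\sum_j\mathbf 1_{B_j}$. We take $n_0$ copies of $S$, one copy of each closed disc $\overline{B_j}$, and one further copy of $S$ for each cavity. Denote these sheets by $U_0,U_1,\dots,U_J$, where $U_0$ is one of the first $n_0$ copies. For $j\ge1$ let $T_j$ be the interior of $U_j$, except on the sheet of the cavity $D_i$, where $T_j$ is the interior of $S\setminus D_i$.

\emph{Handles.} Cut two copies of the disc $\{|z|\le2\}\subset\mathbb C$ along $[-\frac12,\frac12]$ and glue them crosswise. Then remove the points lying over the discs $\{|z\pm\frac12|<\frac14\}$, which contain the two branch points. The result is a compact connected smooth surface $H$, immersed in $\mathbb C$, which contains two copies of the annulus $\{1\le|z|\le2\}$.

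For $j\ge1$ choose a maximal $h$-separated subset $P_j$ of
\[
T_j^h=\{x\in T_j:\dist(x,\partial T_j)\ge3h\}.
\]
For small $h$ we can move each point by less than $h/4$ so that the closed discs $b_p$ of radius $2h^2$ about the points of all the sets $P_j$ become pairwise disjoint. The discs $B(p,2h)$, $p\in P_j$, lie in $T_j$ and cover $T_j^h$ with bounded overlap. For each $p\in P_j$ we replace the two copies of $b_p$ in $U_0$ and $U_j$ by a copy $H_p$ of $H$, mapped to $S$ through $z\mapsto\exp_p(h^2z)$.

With the pulled-back metric this is a surface $\Sigma_h$ over $S$. The sheet of $D_i$ is not modified over $D_i$, which provides the required copies.

\emph{Compactness.} Let $f=f_h$ be bounded in $H^1(\Sigma_h)$ along a sequence $h\to0$, and put $e_p=\int_{H_p}|\nabla f|^2$. Constants below do not depend on $h$. Fix a bounded linear extension operator for $H^1$ from the annulus to the disc which preserves constants. Applying it in each of the discs $b_p$ removed from $U_j$, we obtain functions $f_j\in H^1(U_j)$. They depend linearly on $f$ and agree with it outside the handles. By scaling they are bounded in $H^1(U_j)$. By the Poincar\'e inequality on $H$ there are numbers $c_p$ such that
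\begin{equation}\label{eq:handle}
\int_{H_p}(f-c_p)^2+\int_{b_p}(f_0-c_p)^2+\int_{b_p}(f_j-c_p)^2\le Ch^4e_p,\qquad p\in P_j .
\end{equation}
Along a subsequence, each $f_j$ converges weakly in $H^1$ and strongly in $L^2$ to a function $w_j$. The discs $b_p$ have total area $O(h^2)$. Hence the $L^2$ mass of the $f_j$ on these discs tends to zero, and by \eqref{eq:handle} so does that of $f$ on the handles. It follows that
\begin{equation}\label{eq:liminf}
\lim\int_{\Sigma_h}f^2=\sum_j\int_{U_j}w_j^2,\qquad
\liminf\int_{\Sigma_h}|\nabla f|^2\ge\sum_j\int_{U_j}|\nabla w_j|^2 .
\end{equation}

\emph{Identification of the limit.} Integration along rays and the Cauchy--Schwarz inequality give, for $\phi\in H^1(B(p,2h))$,
\[
\int_{B(p,2h)}\phi^2\le Ch^2\log(1/h)\int_{B(p,2h)}|\nabla\phi|^2+Ch^{-2}\int_{b_p}\phi^2 .
\]
We apply this to $\phi=f_j-f_0$, use \eqref{eq:handle} and sum over $p\in P_j$, to get
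\[
\int_{T_j^h}(f_j-f_0)^2\le Ch^2\log(1/h).
\]
Thus $w_j=w_0$ on $T_j$. On the sheet of $D_i$ this means that $w_j=w_0+v_i$ with $v_i\in H^1_0(D_i)$, because $\partial D_i$ is Lipschitz. The right-hand sides of \eqref{eq:liminf} are therefore the values of $\mathcal N$ and $\mathcal E$ at $(w_0,v_1,\dots,v_k)$.

Finally, take a sequence $h\to0$ along which $\mu_l(\Sigma_h)$ tends to a finite limit $\mu$. Apply the above to the first $l$ orthonormal Neumann eigenfunctions and to their linear combinations. By \eqref{eq:liminf} the limits span an $l$-dimensional subspace of $\mathcal H$ on which $\mathcal E\le\mu\mathcal N$. Hence $\nu_l\le\mu$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\ell=\sigma_{u_+}-\sigma_{u_-}$ and let $\rho$ be given by Lemma~\ref{lem:step}. We take $R=M\rho$, $D_2=D_-$, and $D_i=D_+$ for $i\ne2$. Consider the elements of $\mathcal H$ of the form
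\[
v_1=-\tfrac M2\,\ell(w)\,u_++v_1',\qquad v_2=\tfrac M2\,\ell(w)\,u_-+v_2',\qquad v_i=v_i'\quad(i\ge3),
\]
where $w$ is arbitrary and each $v_i'\in H^1_0(D_i)$ is $L^2$-orthogonal to the ground state of $D_i$. They form a closed subspace of codimension $k$. Since $Q(u_\pm,\cdot)$ vanishes on $H^1_0(D_\pm)$, on this subspace we have
\[
\mathcal E-\lambda\mathcal N=M\big(Q_\rho(w)+\ell(w)^2\big)+k\,Q(w)+2\sum_iQ(w,v_i')+\sum_iQ(v_i').
\]
The cavities are connected, so $\lambda_2(D_i)>\lambda$ and $Q(v_i')\ge c'\norm{v_i'}_{H^1}^2$ with $c'>0$. Together with \eqref{eq:control}, this shows that the form is positive definite once $M$ is large. Then $\nu_{k+1}>\lambda$ by \eqref{eq:maxmin}, and Proposition~\ref{prop:sheets} gives $\mu_{k+1}(\Sigma_h)>\lambda$ for small $h$. On the other hand $\Sigma_h$ contains $k$ disjoint domains with first Dirichlet eigenvalue $\lambda$, so that $\lambda_k(\Sigma_h)\le\lambda$.
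\end{proof}

\subsection{A flat example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $S$ be the planar disc of radius $2$, with the single cavity $\mathbb D$. By Proposition~\ref{prop:weight}, the average $\ell$ over a small enough disc about the origin is $\lambda_m(\mathbb D)$-controlling. Take $\rho$ from Lemma~\ref{lem:step} and $R=M\rho$.

We may assume $\varepsilon<\lambda_1(\mathbb D)$. Fix $l\le m$ and put $\lambda=\lambda_l(\mathbb D)-\varepsilon$. Consider the pairs $(w,v)\in\mathcal H$ such that $\ell(w)=0$ and $v$ is orthogonal to the first $l-1$ Dirichlet eigenfunctions of $\mathbb D$. They form a subspace of codimension $l$, on which
\[
\mathcal E-\lambda\mathcal N=MQ_\rho(w)+Q(w)+2Q(w,v)+Q(v).
\]
Here $Q_\rho(w)$ is coercive in $w$, because $\lambda\le\lambda_m(\mathbb D)$, and $Q(v)$ is coercive in $v$. For large $M$ we get $\nu_{l+1}>\lambda_l(\mathbb D)-\varepsilon$ for all $l\le m$. The theorem follows from Proposition~\ref{prop:sheets} and the domain monotonicity of Dirichlet eigenvalues.
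\end{proof}

\section{The counterexamples\label{sec:counter}}

\paragraph{General strategy.} From now on $\lambda=\kappa^2=\lambda_1(\mathbb D)$. The flux of a flat unit disc is then a multiple of the mean over its boundary circle. We verify the assumption of Proposition~\ref{prop:criterion} in three steps.
\begin{enumerate}
\item Approximate a Dirac mass in $\R^3$ by a linear combination of means over unit circles.
\item Place the corresponding discs, up to a small error, in one minimal surface whose intrinsic distances between the circles are almost the Euclidean ones.
\item Merge the discs with positive coefficients into one cavity, and those with negative coefficients into another.
\end{enumerate}

\subsection{Circular means}

Let $\mathcal K=\{x\in\R^3:|x|\le3\}$. Let $\mathcal F$ be the family of all unit circles of $\R^3$, of any orientation, with centre in $\{|x|<2\}$. We denote by $m_C(w)$ the mean of $w$ over the circle $C$.

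\begin{lem}\label{lem:pompeiu}
If $w\in C(\mathcal K)$ and $m_C(w)=0$ for all $C\in\mathcal F$, then $w(0)=0$.
\end{lem}

\begin{proof}
After mollification we may assume that $w$ is smooth on $\{|x|<5/2\}$ and that the means vanish for centres in $\{|x|<3/2\}$. Let $m(x,s)$ be the mean of $w$ over the horizontal circle of centre $x$ and radius $s$. We tilt the horizontal unit circle in two ways:
\[
\theta\mapsto x+(\cos\theta\cos\varphi,\ \sin\theta,\ \cos\theta\sin\varphi),\qquad
\theta\mapsto x+(\cos\theta,\ \sin\theta\cos\varphi,\ \sin\theta\sin\varphi).
\]
The second derivatives of $w$ in $\varphi$ at $\varphi=0$ are $\cos^2\theta\,\partial_3^2w-\cos\theta\,\partial_1w$ and $\sin^2\theta\,\partial_3^2w-\sin\theta\,\partial_2w$. Both have zero mean in $\theta$, and adding them gives $\partial_3^2m(x,1)-\partial_sm(x,1)=0$. Since $m(\cdot,1)=0$, we obtain
\[
m(x,1)=\partial_sm(x,1)=0,\qquad|x|<3/2 .
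\]
On the plane $x_3=0$ the function $m$ solves Darboux's equation $\partial_s^2m+s^{-1}\partial_sm=(\partial_1^2+\partial_2^2)m$, see \cite{John55}. For $0<s\le1$ let
\[
e(s)=\int_{x_1^2+x_2^2\le s^2}\big((\partial_sm)^2+(\partial_1m)^2+(\partial_2m)^2\big)\,\dd x_1\dd x_2 .
\]
Differentiating and integrating by parts, we find $e'\ge-2e/s$, since the boundary term is nonnegative. So $s^2e(s)$ is nondecreasing, and $e(1)=0$ implies $e=0$ on $(0,1]$. Hence $m(0,s)$ is constant in $s$, and $w(0)=m(0,1)=0$.
\end{proof}

\begin{lem}\label{lem:circles}
For every $\varepsilon>0$ there are $C_1,\dots,C_p\in\mathcal F$ and nonzero numbers $c_1,\dots,c_p$, with both signs occurring, such that
\[
\Big|w(0)-\sum_ic_i\,m_{C_i}(w)\Big|\le\varepsilon\norm{w}_{\Lip}\qquad\text{for all Lipschitz $w$ on $\mathcal K$.}
\]
\end{lem}

\begin{proof}
The set $\mathcal B=\{\norm{w}_{\Lip}\le1\}$ is convex, symmetric and compact in $C(\mathcal K)$. By Lemma~\ref{lem:pompeiu} and compactness, there are $C_1,\dots,C_p$ such that no $w\in\mathcal B$ with $w(0)\ge\varepsilon/2$ has zero mean on all of them. The image of $\mathcal B$ under $w\mapsto(m_{C_1}(w),\dots,m_{C_p}(w),w(0))$ is thus a compact convex set disjoint from the half-line $\{0\}\times[\varepsilon/2,\infty)$. Strict separation provides numbers $b$ and $c_i$ with
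\[
b\,w(0)-\sum_ic_i\,m_{C_i}(w)<b\,\varepsilon/2,\qquad w\in\mathcal B .
\]
Taking $w=0$ shows that $b>0$, and we normalize $b=1$. By symmetry the estimate holds with $\varepsilon/2$. It remains to discard the vanishing coefficients and to add two circles with coefficients $\pm\varepsilon/4$.
\end{proof}

\subsection{The base surface}

We use the following Mergelyan theorem, see \cite[Thm.~4.9]{AlarconLopez12} and \cite[Thm.~5.3]{AFL16}.

\begin{thm}[Alarc\'on--L\'opez, Alarc\'on--Forstneri\v c--L\'opez]\label{thm:mergelyan}
Let $\mathcal R$ be an open Riemann surface. Let $A\subset\mathcal R$ be the union of finitely many disjoint smoothly bounded compact domains $K_i$ and of finitely many disjoint smooth arcs, which meet the $K_i$ only at their endpoints and transversally. Assume that $\mathcal R\setminus A$ has no relatively compact component. Let $X:A\to\R^3$ be a smooth map which is a conformal minimal immersion near each $K_i$. Assume that $2\partial X$ extends along the arcs to a smooth nowhere vanishing $\mathbb C^3$-valued $(1,0)$-form $\Phi$, with $\Phi\cdot\Phi=0$ and $\operatorname{Re}\Phi=\dd X$ on their tangent vectors. Then $X$ is the limit in $C^1(A)$ of conformal minimal immersions $\mathcal R\to\R^3$.
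\end{thm}

\begin{prop}\label{prop:base}
There is a base $S$, minimally immersed in $\R^3$, with the following property. It contains smooth discs $G_1,\dots,G_p$, with disjoint closures in its interior and with $\lambda_1(G_i)=\lambda$, such that $\sum_ic_i\sigma_{u_i}$ is $\lambda$-controlling for some ground states $u_i$ of $G_i$ and some nonzero numbers $c_i$ of both signs.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ with $6\varepsilon(1+\kappa)\ee^{30\kappa}<1$, and take $C_i$ and $c_i$ from Lemma~\ref{lem:circles}. Let $\tau>0$ be small. The constants in $O(\tau)$ below are absolute.

\emph{Discs and arcs.} For $i\ge1$ let $K_i$ be the closed flat disc of radius $1+\tau$ which is concentric and coplanar with $C_i$. Let $K_0$ be a flat disc of radius $\tau$ centred at the origin, and call its centre $o$. We regard these discs as abstractly disjoint, and denote by $X$ their natural map to $\R^3$. Choose a finite $\tau$-dense subset of each $\partial K_i$. For each pair $x,x'$ of chosen points on different discs, take a regular smooth curve in $\R^3$ of length $|X(x)-X(x')|+O(\tau)$ which joins boundary points within $\tau$ of $x$ and $x'$. We require that it leave both discs along radial segments, and that all endpoints be distinct.

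Attach one band for each curve to slightly larger open discs, compatibly with their orientations, and extend the conformal structure over the bands. We obtain a connected open Riemann surface $\mathcal R$. The union $A$ of the $K_i$ and of the cores of the bands is a deformation retract of $\mathcal R$, and $X$ extends to $A$ by the chosen curves. Along a core with tangent vector $T$, choose a smooth vector field $V\perp\dd X(T)$ with $|V|=|\dd X(T)|$, equal near both ends to the image under $\dd X$ of $T$ rotated by a right angle. This is possible because the admissible vectors at each point form a circle. The formula $\Phi(T)=\dd X(T)-\ii V$ defines the form required in Theorem~\ref{thm:mergelyan}.

\emph{Approximation.} Give $\mathcal R$ the metric induced by a conformal minimal immersion $Y$ close to $X$ in $C^1(A)$, and let $S$ be a thin, connected, smoothly bounded compact neighbourhood of $A$. Lengths of paths in $A$ are almost those measured by $X$. For small $\tau$ every arc has length at most $7$, and every point of $S$ is within distance $15$ of $o$. So the diameter of $S$ is at most $30$. Let $\Gamma\subset A$ consist of $o$ and the circles $C_i\subset K_i$. By construction,
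\begin{equation}\label{eq:shortcut}
\dist_S(x,x')\le|X(x)-X(x')|+O(\tau),\qquad x,x'\in\Gamma .
\end{equation}
Since $Y$ is harmonic, the metric converges smoothly to the flat one on compact subsets of the interior of $K_i$ as $Y\to X$. There is thus a concentric coordinate disc $G_i\subset K_i$, with radius tending to $1$, such that $\lambda_1(G_i)=\lambda$. Normalize its ground state so that $\sigma_{u_i}$ is a probability measure. Then $u_i$ converges in $H^1$ to the ground state of the flat unit disc. Hence $\sigma_{u_i}$ converges weakly to $m_{C_i}$, and so uniformly on bounded sets of Lipschitz functions. We choose $Y$ so close to $X$ that
\begin{equation}\label{eq:fluxmean}
|\sigma_{u_i}(w)-m_{C_i}(w)|\le\tau\norm{w}_{\Lip}\qquad\text{for all Lipschitz $w$ on $S$.}
\end{equation}

\emph{The functional.} Let $w$ be a function on $S$ with $\norm{w}_{\Lip}\le1$, and define on $\mathcal K$
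\[
\widehat w(z)=\min_{x\in\Gamma}\big(w(x)+|z-X(x)|\big).
\]
Then $\norm{\widehat w}_{\Lip}\le5$, and $\widehat w\circ X=w+O(\tau)$ on $\Gamma$ by \eqref{eq:shortcut}. Applying Lemma~\ref{lem:circles} to $\widehat w$ and using \eqref{eq:fluxmean}, we obtain
\[
\Big|w(o)-\sum_ic_i\sigma_{u_i}(w)\Big|\le5\varepsilon+O(\tau)\Big(1+\sum_i|c_i|\Big)\le6\varepsilon
\]
if $\tau$ is small enough. We conclude by Proposition~\ref{prop:weight}.
\end{proof}

\subsection{Merging the discs\label{sec:merge}}

When discs are joined by thin strips, the ground state is very sensitive to their radii. We use this to prescribe it, by a fixed point argument of the type used to prescribe eigenvalues in \cite{ColinDeVerdiere87}.

\begin{lem}\label{lem:merge}
In the setting of Proposition~\ref{prop:base}, let $I\subset\{1,\dots,p\}$ be nonempty and let $b_i>0$ for $i\in I$. Then $\sum_{i\in I}b_iu_i$ is the limit in $H^1(S)$ of ground states of cavities $D$ with $\lambda_1(D)=\lambda$.
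\end{lem}

\begin{proof}
All indices run over $I$. After rescaling we may assume $\norm{u_i}_{L^2}=1$ and $\sum_ib_i=1$. Let $\delta>0$ be small. For $t\in[\lambda-\delta,\lambda+\delta]^I$ let $G_i(t)$ be the coordinate disc concentric with $G_i$ whose first eigenvalue is $t_i$, and let $u_{i,t}$ be its $L^2$-normalized ground state. Join the discs by disjoint strips of width $O(\eta)$ around fixed arcs, the strips being angular sectors near the circles $\partial G_i$. This gives a cavity $D_\eta(t)$, which depends on $t$ through a continuous family of diffeomorphisms of $S$. Its first eigenvalue $\Lambda$, its normalized ground state $U$ and the numbers $a_i=\int Uu_{i,t}>0$ are continuous in $t$, and $\Lambda\le\min_it_i$.

We claim that as $\eta\to0$, uniformly in $t$,
\begin{equation}\label{eq:decouple}
\Big\|U-\sum_ia_iu_{i,t}\Big\|_{H^1}\to0,\qquad(t_i-\Lambda)\,a_i\to0 .
\end{equation}
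Indeed, along any sequence with $\eta\to0$ and $t\to t^*$, a subsequence of $U$ converges weakly in $H^1$ to a normalized function $U^*\in H^1_0(\bigcup_iG_i(t^*))$. Then
\[
\min_it_i^*\le\norm{\nabla U^*}_{L^2}^2\le\liminf\Lambda\le\limsup\Lambda\le\min_it_i^* .
\]
So the convergence is strong, and $U^*$ is a combination of those $u_{i,t^*}$ for which $t_i^*$ is minimal. This proves \eqref{eq:decouple}.

Put $\widehat a_i=a_i/\sum_ja_j$. By \eqref{eq:decouple} we have $\sum_ia_i^2\to1$, and we can fix $\eta$ so small that $\widehat a_i<b_i$ whenever $t_i-\Lambda\ge\delta$. Apply \eqref{eq:brouwer} on the cube to the field
\[
F_i(t)=\lambda-\Lambda+\tfrac\delta2\,(\widehat a_i-b_i).
\]
At the resulting point, $F_i\le0$ unless $t_i=\lambda+\delta$, and $F_i\ge0$ unless $t_i=\lambda-\delta$. The case $t_i=\lambda-\delta$ cannot occur, since it would give $\Lambda\le\lambda-\delta$ and $F_i>0$. Hence all $F_i$ are nonnegative, and summing them shows that $\Lambda\le\lambda$.

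If $t_i<\lambda+\delta$, then $F_i=0$ and so $\widehat a_i\le b_i$. If $t_i=\lambda+\delta$, then $\widehat a_i<b_i$ by the choice of $\eta$. But $\sum_i\widehat a_i=\sum_ib_i$. The second case is therefore excluded, $\widehat a_i=b_i$ for all $i$, and $\Lambda=\lambda$. Letting $\eta\to0$ and then $\delta\to0$, we deduce from \eqref{eq:decouple} that $U/\sum_ja_j$ tends to $\sum_ib_iu_i$ in $H^1(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Take $S$, $u_i$ and $c_i$ from Proposition~\ref{prop:base}. By Lemma~\ref{lem:merge} there are cavities $D_\pm$ with $\lambda_1(D_\pm)=\lambda$, and ground states $u_\pm$ as close as we wish in $H^1(S)$ to $\sum_{\pm c_i>0}|c_i|u_i$. Then $\sigma_{u_+}-\sigma_{u_-}$ is close to $\sum_ic_i\sigma_{u_i}$ in the dual norm, so it is $\lambda$-controlling. For each $k\ge2$, Proposition~\ref{prop:criterion} provides a surface $\Sigma$ over $S$ with $\lambda_k(\Sigma)\le\lambda<\mu_{k+1}(\Sigma)$. The composition $\Sigma\to S\to\R^3$ is a minimal isometric immersion.
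\end{proof}

\begin{thebibliography}{99}

\bibitem{AFL16} A.~Alarc\'on, F.~Forstneri\v c and F.~J.~L\'opez, Embedded minimal surfaces in $\R^n$, \emph{Math. Z.} 283 (2016), 1--24.

\bibitem{AlarconLopez12} A.~Alarc\'on and F.~J.~L\'opez, Minimal surfaces in $\R^3$ properly projecting into $\R^2$, \emph{J. Differential Geom.} 90 (2012), 351--381.

\bibitem{AshbaughLevine97} M.~S.~Ashbaugh and H.~A.~Levine, Inequalities for the Dirichlet and Neumann eigenvalues of the Laplacian for domains on spheres, \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1997), 1--15.

\bibitem{ChengLiYau84} S.-Y.~Cheng, P.~Li and S.-T.~Yau, Heat equations on minimal submanifolds and their applications, \emph{Amer. J. Math.} 106 (1984), 1033--1065.

\bibitem{ColinDeVerdiere87} Y.~Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 599--615.

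\bibitem{Filonov05} N.~Filonov, On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, \emph{St. Petersburg Math. J.} 16 (2005), 413--416.

\bibitem{Filonov26} N.~Filonov, On the inequality $\mu_3<\lambda_1$ for the eigenvalues of the Laplace operator, arXiv:2610.13180.

\bibitem{Friedlander91} L.~Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, \emph{Arch. Rational Mech. Anal.} 116 (1991), 153--160.

\bibitem{GHW08} F.~G\"oring, C.~Helmberg and M.~Wappler, Embedded in the shadow of the separator, \emph{SIAM J. Optim.} 19 (2008), 472--501.

\bibitem{Hersch70} J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 1645--1648.

\bibitem{HsuWang01} Y.-J.~Hsu and T.-H.~Wang, Inequalities between Dirichlet and Neumann eigenvalues for domains in spheres, \emph{Taiwanese J. Math.} 5 (2001), 755--766.

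\bibitem{HuaMunchZhang24} B.~Hua, F.~M\"unch and H.~Zhang, Inequalities between Dirichlet and Neumann eigenvalues on surfaces, arXiv:2412.19480.

\bibitem{John55} F.~John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, New York, 1955.

\bibitem{LevineWeinberger86} H.~A.~Levine and H.~F.~Weinberger, Inequalities between Dirichlet and Neumann eigenvalues, \emph{Arch. Rational Mech. Anal.} 94 (1986), 193--208.

\bibitem{Mazzeo91} R.~Mazzeo, Remarks on a paper of L.~Friedlander concerning inequalities between Neumann and Dirichlet eigenvalues, \emph{Internat. Math. Res. Notices} (1991), no.~4, 41--48.

\bibitem{Payne55} L.~E.~Payne, Inequalities for eigenvalues of membranes and plates, \emph{J. Rational Mech. Anal.} 4 (1955), 517--529.

\bibitem{Polya52} G.~P\'olya, Remarks on the foregoing paper, \emph{J. Math. and Phys.} 31 (1952), 55--57.

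\bibitem{RauchTaylor75} J.~Rauch and M.~Taylor, Potential and scattering theory on wildly perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{Rohleder23} J.~Rohleder, Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains, arXiv:2306.12922.

\bibitem{HotSpots26} \emph{Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in Riemannian surfaces of nonpositive curvature}, preprint, arXiv:2612.20931.

\bibitem{SBXD06} J.~Sun, S.~Boyd, L.~Xiao and P.~Diaconis, The fastest mixing Markov process on a graph and a connection to a maximum variance unfolding problem, \emph{SIAM Rev.} 48 (2006), 681--699.

\bibitem{TangZhang26} Q.~Tang and H.~Zhang, Neumann--Dirichlet eigenvalue comparison at the first Dirichlet threshold in the plane, arXiv:2609.05893.

\bibitem{Weinberger56} H.~F.~Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, \emph{J. Rational Mech. Anal.} 5 (1956), 633--636.

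\bibitem{Zalcman80} L.~Zalcman, Offbeat integral geometry, \emph{Amer. Math. Monthly} 87 (1980), 161--175.

\end{thebibliography}

\end{document}
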